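# Exact conditions and number of first-order steps for phase transitions in general $\mathbb Z_2$ scalar extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $\mathbb Z_2$-odd scalar multiplet can condense in the early Universe and disappear again when the Higgs vacuum forms. We classify these thermal histories for every isospin and the general renormalizable potential, minimizing over all field components at leading order in the high-temperature expansion. We obtain a necessary and sufficient condition for the two-step transition, and the sharp window for the portal coupling in closed form. A single multiplet can also produce several tree-level first-order steps: a sextet can have two, and the attainable number grows at least linearly with the isospin. If the Higgs diphoton amplitude has its Standard Model sign, only the singlet, the doublet and the real triplet can have had a $\mathbb Z_2$-broken phase.

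## 1 Introduction

Dark matter and the baryon asymmetry both motivate new scalars near the weak scale. A multiplet that is odd under a $\mathbb Z_2$ symmetry provides a stable particle, and it can split the electroweak phase transition into several steps. A step with a tree-level barrier can be strongly first order, as baryogenesis and a gravitational wave (GW) signal require.

Two-step transitions are well studied for the singlet [1], the real triplet [2,3] and the doublet [4,5]. At leading order, all histories have been classified for the inert doublet [6] and for the general two-doublet model [7]. The latter admits at most two transitions after electroweak breaking. For larger multiplets there are generic estimates [8], a study of the septuplet [9], and zero-temperature stability conditions [10,11].

The closest work is that of Cao, Hashino, Li and Yu [12], who treated a general $N$-plet in the plane of two neutral fields. They gave three conditions for a two-step transition and concluded that the required portal coupling rises with mass and isospin. They estimated the second step to be strong for isospin $I\le2$, and found numerically that the symmetry can be restored for $I<5$.

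In this work we remove the restriction to two fields. We find the following.

- The possible histories form three classes, separated by the exact inequalities (4.1). The conditions of Ref. [12] are neither necessary nor sufficient.
- The portal coupling must lie in the window (4.6), and every value in the window is realized. The threshold is not monotonic in the isospin.
- There is no bound, uniform in $N$, on the number of first-order steps. The two-field potential allows at most one.
- The diphoton rate reduces $I<5$ to $I\le1$, unless the amplitude has flipped sign.

"Exact" refers throughout to the global minimum of the tree-level potential with thermal masses. This is the approximation in which the conditions of Refs. [6,7,12] were derived. We do not compute loop-induced barriers, nucleation rates or GW spectra.

Sections 2 and 3 set up the potential. Section 4 classifies the histories, Sec. 5 counts the first-order steps, and Sec. 6 applies the collider constraint. Section 7 is a summary.

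## 2 The $\mathbb Z_2$ $N$-plet model in the full field space

Let $\Phi_1$ be the Higgs doublet. Let $\Phi_2$ be an odd multiplet with isospin $I$, hypercharge $Y$ and $N=2I+1$ components, one of them neutral. It is real if $Y=0$ and complex otherwise, so it has $n=N$ or $n=2N$ real components. A complex field with $Y=0$ is a pair of multiplets and is not considered.

Collect the canonically normalized real fields into $h\in\mathbb R^4$ and $\phi\in\mathbb R^n$, and rotate $h$ to its standard direction. Following the orbit-space method [13], we separate norms from directions by setting $x=|h|^2$, $y=|\phi|^2$ and $u=\phi/|\phi|$. The general potential is

$$
V_0=-\tfrac12\mu_1^2x-\tfrac12\mu_2^2y+V_4,\qquad 
V_4=\tfrac14\left[\lambda_1x^2+\lambda_{12}(u)\,xy+\lambda_2(u)\,y^2\right].\tag{2.1}
$$

Here $\lambda_{12}(u)$ is a quadratic form, $\lambda_2(u)$ is a gauge-invariant quartic form, and $\mu_1^2=\lambda_1v^2=m_h^2/2$. A bar will denote the average over the unit sphere of $u$. We define

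$$
p(u)=\frac{\lambda_{12}(u)}{2\lambda_1},\quad S(u)=\frac{\lambda_2(u)}{\lambda_1},\quad 
p_1=\min_u p,\quad s^2=\min_u S,\quad r=\frac{\mu_2^2}{\mu_1^2}.\tag{2.2}
$$

If $\lambda_{12,i}$ are the eigenvalues of the portal form, the masses are $m_i^2=\lambda_{12,i}v^2/2-\mu_2^2$. The smallest is $\lambda_1v^2(p_1-r)$, and

$$
\bar\lambda_{12}=2w+2\lambda_1r,\qquad w\equiv\frac1{nv^2}\sum_{i=1}^n m_i^2 .\tag{2.3}
$$

We call a global minimum a *vacuum*. We assume that $V_4>0$ away from the origin, and that the electroweak minimum is the only vacuum at $T=0$, with all $m_i^2>0$.

## 3 The effective potential at high temperature

The leading scalar-loop correction is $T^2\nabla^2V_4/24$, with the Laplacian taken in field space [14]. By Schur's lemma, $\nabla^2V_4$ is a linear combination of $x$ and $y$. We may therefore average $V_4$ over $O(4)\times O(n)$ before differentiating, which gives

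$$
\nabla^2V_4=\left(6\lambda_1+\tfrac n2\bar\lambda_{12}\right)x+\left(2\bar\lambda_{12}+(n+2)\bar\lambda_2\right)y .
$$

Adding the gauge and top loops, we obtain

$$
V=-\tfrac12a_1x-\tfrac12a_2y+\tfrac{\lambda_1}4\left(x^2+2pxy+Sy^2\right),\qquad a_i=\mu_i^2-D_iT^2,\tag{3.1}
$$

$$
D_1=D_0+\frac{n\bar\lambda_{12}}{24},\qquad 
D_2=G+\frac{\bar\lambda_{12}}6+\frac{(n+2)\bar\lambda_2}{12},\tag{3.2}
$$

where

$$
D_0=\frac{\lambda_1}2+\frac{3g^2+g'^2}{16}+\frac{y_t^2}4,\qquad G=\frac{g^2I(I+1)+g'^2Y^2}4 .
$$

For the doublet, the portal term in $D_1$ is the standard $(2\lambda_3+\lambda_4)/12$ [7]. This is half the term printed in Ref. [12]. We assume $D_1,D_2>0$, so that the Universe starts in the symmetric phase.

For $a_1>0$, set $\rho=a_2/a_1$. Completing the square gives

$$
V=-\frac{a_1^2}{4\lambda_1}+\frac{\lambda_1}4\left[\Big(x+\rho y-\frac{a_1}{\lambda_1}\Big)^2+2(p-\rho)xy+(S-\rho^2)y^2\right].\tag{3.3}
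$$

For $a_2>0$, the lowest value at $x=0$ is $-a_2^2/(4\lambda_1s^2)$. When $r>0$, the zero-temperature assumption is thus equivalent to $r<\min(p_1,s)$, in agreement with Ref. [10].

The direction of the thermal evolution is fixed by one constant:

$$
D_1a_2-D_2a_1=\mu_1^2\Delta,\qquad \Delta\equiv rD_1-D_2 .\tag{3.4}
$$

If $\Delta>0$, then $a_2$ turns positive before $a_1$, and $\rho$ subsequently falls from $+\infty$ to $r$. A given $\rho$ is reached at

$$
T(\rho)^2=\mu_1^2\,\frac{\rho-r}{\rho D_1-D_2},\qquad\text{where}\qquad 
\frac{a_1}{\lambda_1T^2}=\frac{\Delta}{\lambda_1(\rho-r)} .\tag{3.5}
$$

## 4 Analysis of the thermal history

### 4.1 Conditions for each pattern

Denote by O the origin, by H the phase with only $x>0$, and by $\Phi$ the phase with only $y>0$. Let M stand for one or more mixed phases, with $x,y>0$. The complete list of histories is

$$
\boxed{\begin{array}{lll}
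\text{(I)}& \mathrm O\to \mathrm H &\iff\ r\le D_2/D_1,\\[2pt]
\text{(II)}& \mathrm O\to\Phi\to \mathrm H &\iff\ D_2/D_1<r<s\le p_1,\\[2pt]
\text{(III)}& \mathrm O\to\Phi\to \mathrm M\to \mathrm H &\iff\ D_2/D_1<r<p_1<s .
\end{array}}\tag{4.1}
$$

The three parameter sets are disjoint and exhaust our assumptions, so it suffices to derive the history in each.

**Class I.** Here $\Delta\le0$. By Eq. (3.4), $a_1\le0$ implies $a_2\le0$, and the vacuum is O. If $a_1>0$, then $\rho\le r$. After a rescaling of the fields, $V$ is proportional to $V_0+\frac12(r-\rho)\mu_1^2y$. The added term is non-negative and vanishes in H, so H is the only vacuum.

**Class II.** The vacuum is O until $a_2>0$. After that, $p\ge s$ and $S\ge s^2$ give

$$
V\ge-\frac{a_2}{2s}(x+sy)+\frac{\lambda_1}4(x+sy)^2+\frac12\Big(\frac{a_2}s-a_1\Big)x .
$$

Equality holds at $x=0$, $S=s^2$. The vacuum is therefore $\Phi$ while $a_2>sa_1$. For $\rho<s$, Eq. (3.3) shows that it is H. The second step occurs at $T_c=T(s)$. If $s<p_1$, the term $2(p-s)xy$ in Eq. (3.3) puts a barrier on every path between the two phases.

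**Class III.** The vacuum is again O until $a_2>0$. While $a_1\le0<a_2$, $V$ increases with $x$, so the vacuum is $\Phi$. For $p_1<\rho<s$, H is unstable and $\Phi$ lies above H, so the vacuum is mixed. For $\rho\le p_1$, Eq. (3.3) makes H the only vacuum. Uniqueness at $\rho=p_1$ implies that the last step, at $T(p_1)$, is continuous. The next property excludes a return from M to $\Phi$.

**Monotonicity.** In classes II and III, the ratio $\zeta=x/y$ never decreases on cooling. To see this, minimize first over the overall scale of the fields. A vacuum then maximizes $\theta x+y$ on the surface $V_4=1$, where $\theta=a_1/a_2$ increases on cooling by Eq. (3.4). Let $(x,y)$ and $(x',y')$ be maximizers at $\theta<\theta'$. Then

$$
\theta(x'-x)\le y-y'\le\theta'(x'-x).\tag{4.2}
$$

Hence $x'\ge x$, and $y'\le y$ if $\theta\ge0$. If $\theta<0$, then $x=0$ and there is nothing to show.

**First-order steps.** At a vacuum, $V=-(a_1x+a_2y)/4$. Two coexisting vacua thus satisfy $a_1\delta x+a_2\delta y=0$, and the latent heat is

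$$
L=T^2(D_1\delta x+D_2\delta y)=\mu_1^2\Delta\,T^2\,\delta x/a_2 .\tag{4.3}
$$

A step is first order exactly when $\zeta$ jumps.

**Comparison with the two-field conditions.** Let $\hat p$ and $\hat s^2$ be the values of $p$ and $S$ along the neutral direction. The conditions of Ref. [12] read $r<\hat p$, $\hat s^2<r\hat p$, $r<\hat s$ and $r>D_2/D_1$.

They are not necessary. Equation (4.1) does not require $s^2<rp_1$, and Sec. 4.4 shows that class II contains points violating it.

They are also not sufficient. Take a degenerate $Y=1$ triplet with $\lambda_2(u)=c_0+c_1|u^\dagger\mathbf Tu|^2$, where $\mathbf T$ are the isospin generators. Choose the portal coupling inside the window (4.6) below, and take $c_0<\lambda_1r^2<c_0+c_1$ with $c_1$ small. All four inequalities hold. However $s<r$, so a charged direction is deeper than the electroweak minimum at $T=0$.

### 4.2 The window for the portal coupling

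Inserting Eqs. (2.3) and (3.2) into $\Delta$ gives the identity

$$
\Delta=-P(r)-\frac{n+2}{12}\left(\bar\lambda_2-\lambda_1r^2\right),\tag{4.4}
$$

where

$$
P(r)=\frac{\lambda_1}6r^2-Br+G+\frac w3,\qquad B=B_0+\frac{nw}{12},\qquad B_0=D_0-\frac{\lambda_1}3 .\tag{4.5}
$$

In classes II and III, $\bar\lambda_2\ge\lambda_1s^2>\lambda_1r^2$ and $\Delta>0$. Hence $P(r)<0$.

Conversely, suppose $P(r)<0$, which forces $r>0$. Choose a constant $\lambda_2(u)=\lambda_1s^2$ with $s$ slightly above $r$. Then $\Delta>0$, and $s<p_1$ because the lightest mass is positive. The model is in class II.

Thus, **for any multiplet and any tree-level spectrum, some self-interaction gives a two-step transition if and only if**

$$
\boxed{\ \lambda_-<\bar\lambda_{12}<\lambda_+,\qquad 
\lambda_\pm=2w+6B\pm6\sqrt{B^2-\tfrac23\lambda_1\left(G+\tfrac w3\right)}\ }\tag{4.6}
$$

with a positive radicand. Outside this window, no self-interaction produces a $\mathbb Z_2$-broken phase of any kind. The spectrum enters only through its mean squared mass.

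### 4.3 Dependence on isospin and hypercharge

We take $(v,m_h,m_W,m_Z,m_t)=(246,125,80.4,91.2,173)$ GeV. Then $\lambda_1=0.1291$, $B_0=0.3566$ and $G=0.1068\,I(I+1)+0.0306\,Y^2$.

The radicand in Eq. (4.6) increases with $w$. The window is therefore open for every mass if $G<3B_0^2/(2\lambda_1)\simeq1.48$. For larger $G$ it opens above a minimal mass. The table gives $\lambda_-$ for three values of the root-mean-square mass $v\sqrt w$.

| $(I,Y)$ | $n$ | 100 GeV | 200 GeV | 300 GeV |
|---|---|---|---|---|
| $(0,0)$ | 1 | 0.37 | 1.46 | 3.25 |
| $(1/2,1/2)$ | 4 | 0.42 | 1.46 | 3.15 |
| $(1,0)$ | 3 | 0.51 | 1.54 | 3.23 |
| $(1,1)$ | 6 | 0.51 | 1.50 | 3.15 |
| $(3/2,1/2)$ | 8 | 0.60 | 1.53 | 3.15 |
| $(2,0)$ | 5 | 0.80 | 1.69 | 3.28 |

Changing the multiplet at fixed mass changes $P$ by $\delta G-\delta n\,wr/12$. For light scalars the gauge term dominates, and the threshold rises with isospin, as reported in Ref. [12]. For heavy scalars the extra components mainly raise the Higgs thermal mass, and the trend reverses. Indeed, $\lambda_--2w\to8\lambda_1/n$ as $w\to\infty$.

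### 4.4 Strength and barrier of the second step

In class II, Eqs. (3.5) and (4.3) give the order parameter and the GW strength parameter at $T_c$:

$$
\frac{v_c^2}{T_c^2}=\frac{\Delta}{\lambda_1(s-r)},\qquad 
\alpha(T_c)=\frac{30}{\pi^2g_*}\Big(D_1-\frac{D_2}s\Big)\frac{v_c^2}{T_c^2}.\tag{4.7}
$$

Here $\alpha$ is the latent heat divided by the radiation density $\pi^2g_*T^4/30$. The step has $v_c/T_c\ge1$ exactly when $s-r\le\Delta/\lambda_1$. Taking a constant $\lambda_2$ with $s$ close to $r$ achieves this for every isospin and everywhere in the window. Very close to $s=r$, however, $T_c$ is too low for the expansion to be reliable.

We next ask whether the barrier can disappear on cooling, for a degenerate multiplet. The Higgs mass squared in the $\Phi$ phase is $a_1(p\rho/s^2-1)$. It turns negative at a positive temperature, $T(s^2/p)$, exactly when $\lambda_1s^2>\lambda_1rp=\lambda_1r^2+rw$.

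By Eq. (4.4), this is compatible with class II exactly when $P(r)+(n+2)rw/12<0$. The dependence on $n$ cancels, and a solution $r>0$ exists if and only if

$$
B_0-\frac w6>\sqrt{\tfrac23\lambda_1\left(G+\tfrac w3\right)} .\tag{4.8}
$$

This requires masses below 256, 246 and 231 GeV for the singlet, doublet and real triplet, respectively. For heavier degenerate scalars, $\Phi$ remains metastable down to $T=0$, and completion depends entirely on tunneling.

## 5 Possibility of several first-order steps

Class II has exactly one first-order step, so we turn to class III. Suppose that one direction $u$ minimizes both $p$ and $S$. Then $V$ reduces to a quadratic in $(x,y)$, which is strictly convex because $0<p_1<s$, and there is no jump. This covers the doublet, where $S$ is constant. It also covers all real multiplets, where $p$ is constant because their isospin vector vanishes.

### 5.1 A criterion for the vacuum

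Consider a complex multiplet whose potential is invariant under rephasing of $\Phi_2$. This is automatic unless $|Y|=1/2$. Regard $u$ as a unit vector in $\mathbb C^N$, with $T_3$ eigenstates $|m\rangle$, and let $\mathbf t=u^\dagger\mathbf Tu$ and $t=|\mathbf t|$.

The portal has the form $p=p_0-bt_3$, and we orient the axis so that $b>0$. The problem resembles a spinor condensate in a magnetic field [15]. Since $S$ is invariant under rotations of $u$ alone, we may take $t_3=t$.

For $a_1>0$, minimizing over the overall scale gives $V_{\min}=-Ra_1^2/(4\lambda_1)$, with

$$
R(\rho)=\max_{x,y,u}\frac{(x+\rho y)^2}{x^2+2pxy+Sy^2}.
$$

For $\rho>p_1$, $R$ exceeds one and increases with $\rho$. Setting $z=\rho/R$, we have

$$
\zeta^2+2p\zeta+S-\frac{(\zeta+\rho)^2}R=\Big(1-\frac1R\Big)\zeta^2+2(p-z)\zeta+S-Rz^2 .
$$

This expression is non-negative and vanishes exactly at the vacua. Minimizing it over $\zeta\ge0$ gives, for every $u$,

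$$
S(u)\ge\Pi(t)\equiv Rz^2+k\,(t-t_*)_+^2,\qquad k=\frac{b^2R}{R-1},\qquad t_*=\frac{p_0-z}b,\tag{5.1}
$$

where $(\cdot)_+$ is the positive part. Equality holds exactly at the vacua, and there $\zeta=(k/b)(t-t_*)_+$. Conversely, if some $R>1$ and $z>0$ satisfy Eq. (5.1) with equality somewhere, they describe the vacua at $\rho=Rz$.

Suppose that on cooling the vacuum passes from below to above a value of $t$ that it never takes. Limits of vacua are vacua, so two of them coexist at some temperature, one on each side. Every path between them crosses the forbidden value or $\phi=0$. If the later vacuum is mixed, the two have different $\zeta$, and the step is first order with a tree-level barrier.

### 5.2 Small multiplets

**For $N\le5$ there is at most one first-order step.** Appendix A shows that the minimum of $S$ at fixed $t$ is $q(t)=c_0+c_1t^2$. If $c_1\le0$, then $t=I$ minimizes both $p$ and $S$, and there is no jump.

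If $c_1>0$, minimization at fixed $\zeta$ gives $t=\min(b\zeta/c_1,I)$. When $k<c_1$, the non-negative function $q-\Pi$ is strictly convex and has only one zero, so there is no jump. When $k\ge c_1$, it is concave for $t\ge t_*$. A zero at any $t>\max(t_*,0)$ then implies a zero at $t=I$. Thus $t=I$ is among the vacua at any jump. By the monotonicity of $\zeta$, all later mixed vacua have $t=I$, which excludes a second jump.

**The bound on $N$ is sharp.** Appendix B constructs a sextet with at least two first-order steps. The only case with $N\le5$ not covered here is the $|Y|=1/2$ quartet with a portal that breaks the rephasing symmetry.

### 5.3 Large multiplets

**There is a constant $\eta>0$ such that, for every sufficiently large $I$, some couplings give at least $\lfloor\eta I\rfloor$ first-order steps before $\mathbb Z_2$ is restored.**

**The potential.** Let $C=I(I+1)$, and define the quadrupole and its invariant by

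$$
\mathcal N_{ab}=\tfrac12u^\dagger\{T_a,T_b\}u-\tfrac C3\delta_{ab},\qquad W=\operatorname{tr}\mathcal N^2 .
$$

Set $J=I-\lfloor\eta I\rfloor$, with $\eta$ small enough that $J^2>C/3$. We choose

$$
\begin{gathered}
p=\frac{11}{10}-\frac{t_3}{10I},\qquad S=\frac{21}{20}+\frac{E}{18I^4},\\
E=\tfrac23W-2\left(J^2-\tfrac C3\right)t^2+J^4-\tfrac{C^2}9 .
\end{gathered}\tag{5.2}
$$

Since $\mathcal N$ is traceless, $\frac23W\ge(\langle T_3^2\rangle-C/3)^2$. Using $\langle T_3^2\rangle\ge t^2$, we find

$$
E\ge(t^2-J^2)^2\qquad\text{for }t^2\ge C/3,\tag{5.3}
$$

with equality on the states $|m\rangle$. For smaller $t$, $W\ge0$ gives $E\ge(J^2-C/3)^2$. Hence $E>0$ unless $t=J$, and $s^2=21/20$ while $p_1=1$.

The operator $(T_3-m)(T_3-m-1)$ is non-negative, so $\langle T_3^2\rangle\ge(2m+1)t-m(m+1)$. On each interval $J\le m\le t\le m+1\le I$, this bounds $E$ below by a quadratic $E_m(t)$ that is attained at both endpoints. Its leading coefficient is

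$$
(2m+1)^2-2J^2+\tfrac23C\le\left(\tfrac{14}3-2\nu^2\right)I^2<3I^2,\tag{5.4}
$$

where $\nu=J/I$ and we take $\nu^2>5/6$.

**Each state $|m\rangle$ with $J\le m\le I$ is a vacuum.** Let $\tau=t/I$, $\tau_0=m/I$ and $\tilde S(\tau)=21/20+(\tau^2-\nu^2)^2/18$. The function $\Pi$ is tangent to $\tilde S$ at $\tau_0$ when

$$
\zeta=\tfrac{10}9\tau_0(\tau_0^2-\nu^2),\qquad 
R=\frac{\tilde S+2p\zeta+\zeta^2}{(p+\zeta)^2},\qquad z=p+\frac{R-1}R\zeta,
$$

with $p$ and $\tilde S$ evaluated at $\tau_0$. Define $K=18I^2k=0.18R/(R-1)$. For $t\ge t_*$,

$$
\tilde S-\Pi=\tfrac1{18}(\tau-\tau_0)^2\left[\tau^2+2\tau\tau_0+3\tau_0^2-2\nu^2-K\right].\tag{5.5}
$$

The quantities $R$, $K$ and $t_*/I$ are continuous functions of $(\nu,\tau_0)$ alone. At $\nu=\tau_0=1$ they equal $21/20$, $3.78$ and $1$, and the bracket equals $0.22$ at $\tau=1$. We can therefore fix $\eta>0$, independently of $I$, so that for $1-\eta\le\nu\le\tau_0\le1$:

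- $3<K<4\nu^2$;
- $t_*>0.9I$, so that Eq. (5.3) applies for $t\ge t_*$;
- the bracket in Eq. (5.5) is positive for $t\ge t_*$.

Then Eq. (5.1) holds for $t\ge t_*$, with equality only at $t=m$. Tangency also gives

$$
\tau_0-t_*/I=2\tau_0(\tau_0^2-\nu^2)/K\ge\tau_0-\nu ,
$$

so $t_*\le J$. For $t<t_*$ it follows that $\Pi(t)\le\Pi(J)\le21/20<S$.

Thus every vacuum at $\rho_m=Rz$ has $t=m$. Since $\zeta$ increases with $m$, these vacua appear in order on cooling.

**Intermediate values of $t$ are skipped.** For $\rho_{m+1}\le\rho\le\rho_m$, the monotonicity of $R$ keeps $3<K<4\nu^2$. Suppose a vacuum has $m<t<m+1$. Then

$$
\Pi(t)-\Pi(J)\ge\frac{(t^2-J^2)^2}{18I^4}\ge\frac{4J^2(t-J)^2}{18I^4}>k(t-J)^2,
$$

which forces $t_*<J$. By Eq. (5.4), the function $\Pi-21/20-E_m/(18I^4)$ is then strictly convex on $[m,m+1]$. It is non-positive at both ends by Eq. (5.1), so it is negative inside. This contradicts $S=\Pi$ at the vacuum. There are therefore at least $I-J$ jumps.

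**The thermal history passes through all these vacua.** It remains to arrange $r<p_1$ and $\Delta>0$. For a traceless Hermitian operator $O$, the sphere average of $(u^\dagger Ou)^2$ is $\operatorname{tr}O^2/[N(N+1)]$. Hence $\bar W=O(I^3)$, and

$$
\bar S\le\frac{21}{20}+\frac1{18}\cdot\frac89+O(1/I)<1.0994+O(1/I).
$$

Take $r=0.9999$, so that $rp_0>1.0998$. For large $I$ we then have $nrp_0>(n+2)\bar S$.

Now rescale $(p,S,r)\to(\Lambda p,\Lambda^2S,\Lambda r)$. This only rescales $y$ and $\rho$, and preserves the sequence of vacua. By Eq. (3.2),

$$
\Delta=\frac{\lambda_1\Lambda^2}{12}\left[nrp_0-(n+2)\bar S\right]+O(\Lambda),
$$

which is positive for large $\Lambda$. This completes the construction.

These examples show what the potential permits, and we do not propose them as realistic models. With the measured gauge coupling, unitarity limits complex multiplets to $I\le7/2$ [16], and the sextet example uses light scalars. However, the history is unchanged if $g^2$, $g'^2$, $y_t^2$ and all quartic couplings are multiplied by one small factor. The same leading-order cascades therefore occur in weakly coupled hidden sectors.

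## 6 The constraint from Higgs diphoton decay

Classes II and III require $\mu_2^2>0$. Every component then receives more than its whole squared mass from the Higgs field:

$$
f_i\equiv\frac{\partial\ln m_i^2}{\partial\ln v^2}=1+\frac{\mu_2^2}{m_i^2}>1 .
$$

Bounds on such non-decoupling scalars were studied in Refs. [17,18], and the sign of the effect was noted in Ref. [8]. Normalized to the Standard Model $W$ and top loops, the one-loop amplitude is [19]

$$
\kappa_\gamma=1-\frac1{6.49}\sum_iQ_i^2f_i\,A_0\!\left(\frac{4m_i^2}{m_h^2}\right),\qquad 
A_0(\xi)=\xi\left(\xi\arcsin^2\xi^{-1/2}-1\right).\tag{6.1}
$$

The sum runs over charged particle–antiparticle pairs, which we take to be heavier than $m_h/2$. The series $A_0=\frac13+\frac8{45\xi}+\cdots$ has positive coefficients. For all such masses and all couplings, it follows that

$$
\kappa_\gamma<1-\frac{\mathcal Q}{19.5},\qquad 
\mathcal Q=\sum_iQ_i^2=\frac n2\left[\frac{I(I+1)}3+Y^2\right].\tag{6.2}
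$$

The singlet has $\mathcal Q=0$. The doublet and the real triplet have $\mathcal Q=1$, and so $\kappa_\gamma<0.95$. Every other multiplet has $\mathcal Q\ge5$, and so $\kappa_\gamma<0.75$.

We use the 95% CL interval $0.88\le|\kappa_\gamma|\le1.18$, as quoted in Ref. [12] from ATLAS [20]. **If $\kappa_\gamma>0$, a $\mathbb Z_2$-broken phase is possible only for the singlet, the doublet and the real triplet.** By Sec. 5, each of these has at most one tree-level first-order step.

The rate alone does not exclude the sign-flipped solution $\kappa_\gamma\simeq-1$ [17], which requires $\mathcal Q\le42$. Direct searches and dark matter constraints apply in addition.

## 7 Summary

We have classified the leading-order thermal histories of the Higgs doublet with one $\mathbb Z_2$-odd multiplet, keeping all field directions. The class depends on the portal and self-couplings only through their minima and averages, as in Eq. (4.1). This gives the sharp window (4.6), the strength (4.7) of the second step, and the mass limit (4.8) for its barrier to disappear.

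The orientation of the multiplet also produces transitions that a two-field analysis misses. With a rephasing-invariant potential, a second tree-level first-order step first appears for the sextet, and the attainable number grows at least linearly with isospin. In the electroweak sector, a diphoton amplitude of the standard sign leaves three multiplets and at most one such step. A second GW peak would then need a loop-induced barrier.

## Appendix A: Quartic invariants for $N=3,4,5$

There are $\lfloor I\rfloor+1$ rephasing-invariant quartics, one for each isospin in the symmetric square of the multiplet. For $N=3,4$ they are $1$ and $t^2$. Superpositions of $|I\rangle$ and $|{-I}\rangle$ realize every $t\in[0,I]$.

For $N=5$ the third invariant is $A=|u\cdot u|^2$, written in a real basis of the quintet. Its range is known from spin-2 condensates [15]. Choose the phase so that $u=u_1+iu_2$, with $u_1$ and $u_2$ real and orthogonal. Then $A=(|u_1|^2-|u_2|^2)^2$ and $t\le4|u_1||u_2|$, so

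$$
0\le A\le1-t^2/4 .
$$

For every $t$, superpositions of $|2\rangle$ and $|{-1}\rangle$ attain the lower bound, and superpositions of $|2\rangle$ and $|{-2}\rangle$ attain the upper bound. Since $S$ is linear in $A$, its minimum at fixed $t$ is linear in $t^2$.

## Appendix B: A sextet with two first-order steps

**Invariants.** For $I=5/2$, the operator $X=\sum_aT_a\otimes T_a$ has eigenvalues $25/4$, $-11/4$ and $-31/4$ on the symmetric square. These correspond to total isospin 5, 3 and 1. In the state $u\otimes u$, we have $\langle X\rangle=t^2$ and $\langle X^2\rangle=W+C^2/3-t^2/2$. Positivity of $(X-25/4)(X+11/4)$ gives

$$
W\ge4t^2-25/3 .
$$

Superpositions of $|5/2\rangle$ and $|3/2\rangle$ give no isospin-1 part in $u\otimes u$. They attain this bound for every $t\in[3/2,5/2]$. Superpositions of $|3/2\rangle$ and $|{-3/2}\rangle$ have $W=2/3$ and realize every $t\in[0,3/2]$.

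**The model.** Every sextet has $G<1.13$, so the window (4.6) remains open as $w\to0$. By Eq. (4.4), for small $w$ there is a class III model with constant $p=p_0$ and constant $S=S_0$ slightly above $p_0^2$. Perturb it to

$$
S=S_0+\epsilon(2t^2+W),\qquad p=p_0-bt_3,\qquad b^2=8\epsilon\left(1-p_0^2/S_0\right).
$$

For small $\epsilon>0$ it remains in class III. Write $F=(\Pi-S_0)/\epsilon$.

A vacuum in the $\Phi$ phase minimizes $S$, so $2t^2\le2/3$ and $t<1$. A mixed vacuum has $t>t_*$, hence $z>p_1$, and it also has $Rz^2\le s^2$. Thus $R\le S_0/p_0^2+O(\sqrt\epsilon)$, which gives $k/\epsilon\ge8-O(\sqrt\epsilon)>6$.

**No vacuum has $3/2<t<5/2$.** On this interval the minimum of $(S-S_0)/\epsilon$ at fixed $t$ is $6t^2-25/3$. A parabola with leading coefficient $k/\epsilon>6$ cannot touch it from below at an interior point.

**No vacuum has $t=1$.** Such a vacuum would have $F(1)\ge2$ and $t_*<1$. Equation (5.1) gives $F(0)\le2/3$, $F(1/2)\le7/6$ and $F(3/2)\le31/6$. There are two cases.

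- If $t_*\le1/2$, then $k/(2\epsilon)=F(1/2)+F(3/2)-2F(1)\le7/3$. This contradicts $k/\epsilon>6$.
- If $t_*>1/2$, then $F(3/2)-F(1)\ge3[F(1)-F(0)]\ge4$. This contradicts $F(3/2)-F(1)\le19/6$.

**The range $1<t\le3/2$ is visited.** Set $t_*=2/3$ and solve $F(3/2)=31/6$ for $R$. The implicit function theorem gives a solution with $R\to S_0/p_0^2$ as $\epsilon\to0$, and then

$$
F(t)\to8\,(t-\tfrac23)_+^2-\tfrac7{18}.
$$

This lies strictly below $2t^2$ for $t\le1$. At $t=5/2$ it equals $53/2$, below the value $175/6$ of $2t^2+W$. At $\rho=Rz$, the direction $|3/2\rangle$ is therefore deeper than every direction with $t\le1$ or $t=5/2$. All vacua at this temperature have $1<t\le3/2$.

Finally, mixed vacua satisfy $p<z<\rho$, so $t\to5/2$ as $\rho\to p_1$. The vacuum therefore jumps across $t=1$, and at a lower temperature across the interval $(3/2,5/2)$. By Sec. 5.1, both steps are first order with a tree-level barrier.

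## References

1. J. R. Espinosa, T. Konstandin and F. Riva, Nucl. Phys. B 854 (2012) 592, arXiv:1107.5441.
2. H. H. Patel and M. J. Ramsey-Musolf, Phys. Rev. D 88 (2013) 035013, arXiv:1212.5652.
3. L. Niemi, M. J. Ramsey-Musolf, T. V. I. Tenkanen and D. J. Weir, arXiv:2005.11332.
4. N. Blinov, J. Kozaczuk, D. E. Morrissey and C. Tamarit, Phys. Rev. D 92 (2015) 035012, arXiv:1504.05195.
5. N. Benincasa, L. Delle Rose, K. Kannike and L. Marzola, arXiv:2205.06669.
6. I. F. Ginzburg, K. A. Kanishev, M. Krawczyk and D. Sokołowska, Phys. Rev. D 82 (2010) 123533, arXiv:1009.4593.
7. I. P. Ivanov, arXiv:0812.4984.
8. M. J. Ramsey-Musolf, JHEP 09 (2020) 179, arXiv:1912.07189.
9. Y. Wu, W. Zhang and M. J. Ramsey-Musolf, arXiv:2307.02187.
10. A. Milagre and L. Lavoura, arXiv:2411.19063.
11. A. Milagre, D. Jurčiukonis and L. Lavoura, arXiv:2505.05272.
12. Q.-H. Cao, K. Hashino, X.-X. Li and J.-H. Yu, arXiv:2212.07756.
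13. J. S. Kim, Nucl. Phys. B 196 (1982) 285.
14. S. Weinberg, Phys. Rev. D 9 (1974) 3357.
15. Y. Kawaguchi and M. Ueda, Phys. Rept. 520 (2012) 253.
16. K. Hally, H. E. Logan and T. Pilkington, Phys. Rev. D 85 (2012) 095017, arXiv:1202.5073.
17. I. Banta, T. Cohen, N. Craig, X. Lu and D. Sutherland, arXiv:2110.02967.
18. I. Banta, arXiv:2202.04608.
19. A. Djouadi, Phys. Rept. 459 (2008) 1, arXiv:hep-ph/0503173.
20. ATLAS Collaboration, JHEP 07 (2023) 088, arXiv:2207.00348.
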